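\documentclass[10pt]{article}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,booktabs,enumitem}
\setlist[enumerate]{label={\upshape(\alph*)}}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\CRTS}{\mathrm{CRT}_{\mathrm{S}}}
\newcommand{\wo}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\ins}[1]{\underline{#1}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\newcommand{\ze}{{\circ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Circular repetition thresholds on four and five letters:\\ A proof without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{strong circular repetition threshold} $\CRTS(k)$ is the infimum of those $\beta$ for which $k$-ary circular words of every length can avoid all exponents greater than or equal to $\beta$. Currie, Mol, and Rampersad settled the last cases of a conjecture of Gorbunova by showing that $\CRTS(4)=\tfrac32$ and $\CRTS(5)=\tfrac43$. Their proof treats the two alphabets by different methods and relies on extensive computer searches. We give a short, self-contained proof that can be checked by hand. Both values come from one family of circular words on four letters.

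\noindent
{\bf MSC 2010:} 68R15

\noindent
{\bf Keywords:} Circular words; Repetition threshold; Gorbunova's conjecture
\end{abstract}

\section{Introduction}

A word $w_1\dots w_n$ has \emph{period} $p\geq1$ if $w_i=w_{i+p}$ whenever both letters are defined. Its \emph{exponent} is $n$ divided by its least period. The \emph{circular word} $(w)$ is obtained by writing $w$ around a circle, and its factors are the factors of the cyclic shifts of $w$. A linear or circular word is \emph{$\beta$-free} if all of its factors have exponent less than $\beta$, and \emph{$\beta^+$-free} if they all have exponent at most $\beta$.

Dejean~\cite{Dejean} asked for the least $\beta=\RT(k)$ that admits an infinite $\beta^+$-free word on $k$ letters. The values that she predicted were established in a long series of papers, including those of Pansiot~\cite{Pansiot} and Carpi~\cite{Carpi}, and ending with those of Currie and Rampersad~\cite{CR} and Rao~\cite{Rao}. The circular analogue considered here is
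\[
\CRTS(k)=\inf\{\beta\colon \mbox{there is a $\beta$-free circular word on $k$ letters of each length}\}.
\]
It is known that $\CRTS(2)=\tfrac52$~\cite{AC} and that $\CRTS(3)=2$ (see~\cite{Currie,Shur,CMR}). Gorbunova~\cite{Gorbunova} proved that $\CRTS(k)=(\lceil k/2\rceil+1)/\lceil k/2\rceil$ for $k\geq6$, and conjectured the same for $k=4,5$. Her conjecture was proved by Currie, Mol, and Rampersad~\cite{CMR}.

\begin{theorem}\label{main}
$\CRTS(4)=\tfrac32$ and $\CRTS(5)=\tfrac43$.
\end{theorem}

The lower bounds, due to Gorbunova, are immediate. A circular word of length $k+1$ on $k$ letters has two equal letters at distance at most $\lfloor (k+1)/2\rfloor$. This gives a factor of exponent at least $\tfrac32$ when $k=4$, and at least $\tfrac43$ when $k=5$. The task is therefore to construct, for each length, a $\tfrac32^+$-free circular word on four letters and a $\tfrac43^+$-free circular word on five letters.

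In~\cite{CMR}, the words on four letters are built by induction from two uniform morphisms, with lengths up to $173$ supplied by computer. The words on five letters are built by modifying factors of Pansiot's word and joining them to their reversals. That argument uses several exhaustive searches, an appendix of exceptional cases, and a computer search for the odd lengths up to $1289$. We know of no other proof of Theorem~\ref{main}. The later work of Mol and Rampersad~\cite{MR} and of Tunev~\cite{Tunev} concerns circular words that attain $\RT(k)$, which cannot exist in every length when $k=4$ or $5$.

In this article we prove something stronger on four letters: for every length there is a circular word in which factors of length $\ell$ recur only at distance at least $3\ell-2$. The stronger statement still has a simple induction, given in Section~\ref{four}. It also has the slope $3$ needed on five letters, so the five-letter words follow from one further substitution, given in Section~\ref{five}. We use no earlier theorem, and every finite check is displayed.

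Several ideas are borrowed. Induction on the length, with a few blocks enlarged to reach every residue, is the plan of~\cite[Section~2]{CMR}, and that paper also adds a fifth letter to a word on four letters. Our description of a word by its turns is a variant of Pansiot's encoding~\cite{Pansiot}; compare Shur's use of closed walks for circular words~\cite{Shur}. The turns of our words follow a Toeplitz pattern of period $3$, which is used to force divisibility of periods in~\cite{Carpi,MR}.

From now on, a circular word of length $n$ is viewed as a two-sided infinite word with period $n$. A \emph{repeat} of \emph{length} $\ell$ and \emph{distance} $p>0$ is a pair of occurrences of one word of length $\ell$ whose starting positions differ by $p$, where $n\nmid p$. Factors of length $2$ and $3$ are called \emph{pairs} and \emph{triples}. When letters are inserted into a circular word, an occurrence is called \emph{new} if it contains an inserted letter. We use two observations.
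\begin{itemize}
\item If every repeat satisfies $p\geq m\ell$, then the circular word is $(1+\tfrac1m)^+$-free. Indeed, a factor of length $p+\ell\leq n$ with period $p$ gives a repeat of length $\ell$ and distance $p$.
\item After an insertion, a repeat with no new occurrence comes from a repeat of the original word with the same length and no greater distance. So a lower bound on distances needs to be rechecked only for repeats with a new occurrence.
\end{itemize}

\section{$\CRTS(4)=\tfrac32$}\label{four}

The induction takes a word of length $N$ to a word of length $3N$, $3N+2$, or $3N+4$. We first put two letters between each two neighbouring letters, and then add two more letters in at most two places.

Let $\Sigma_4=\{\wo0,\wo1,\wo2,\wo3\}$. A \emph{frame} is one of the twelve even permutations
\[
\wo{0123},\ \wo{0231},\ \wo{0312},\ \wo{1032},\ \wo{1203},\ \wo{1320},\
\wo{2013},\ \wo{2130},\ \wo{2301},\ \wo{3021},\ \wo{3102},\ \wo{3210}.
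\]
Any two entries of a frame, with their positions, determine it. In particular, distinct letters $a,b$ begin a unique frame $abcd$, the \emph{frame of $ab$}. The \emph{turn} of a triple $abz$ is $\ze$, $\pl$, or $\mi$ according as $z=a$, $z=c$, or $z=d$. The \emph{turn word} of a word lists the turns of its successive triples. Thus the frames are exactly the words with turn word $\pl\mi$. Even permutations of the alphabet preserve frames and turns, so we may always rename letters to make a given pair equal to \wo{01}.

\begin{definition}
A circular word over $\Sigma_4$ is \emph{good} if
\begin{enumerate}
\item neighbouring letters are distinct;
\item every repeat of length $\ell\geq2$ has distance at least $3\ell-2$; and
\item its turn word does not contain $\mi\mi\pl\pl$.
\end{enumerate}
A \emph{site} is an occurrence of a frame whose two turns are neither preceded by $\ze\mi$ nor followed by $\pl\ze$.
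\end{definition}

Every repeat in a good word has $p\geq2\ell$, so good words are $\tfrac32^+$-free.

For a good word $w$, call $E_j=w_jw_{j+1}$ its $j$th \emph{edge}. Let $T(w)$ be obtained by replacing each edge $ab$, with frame $abcd$, by the \emph{path} $acdb$. Consecutive paths share an endpoint, so $|T(w)|=3|w|$, and we let the path of $E_j$ begin at position $3j$. If $w_0w_1w_2$ is \wo{010}, \wo{012}, or \wo{013}, then the paths of $E_0$ and $E_1$ form
\[
\wo{0231320},\qquad \wo{0231032},\qquad\mbox{or}\qquad \wo{0231203},
\]
respectively. Hence, if the turn word of $w$ is $\cdots h_0h_1\cdots$, then the turn word of $T(w)$ is
\begin{equation}\label{toeplitz}
\cdots\pl\mi\,h_0\,\pl\mi\,h_1\cdots.
\end{equation}

\begin{lemma}\label{triple}
If $w$ is good, then so is $T(w)$.
\end{lemma}

\begin{proof}
Condition (a) is clear, and (c) follows from~(\ref{toeplitz}). For (b), take a repeat of a word $x$ in $T(w)$, of length $\ell\geq2$ and distance $p$.

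Suppose first that $3\mid p$. The $\ell-1$ pairs in one occurrence of $x$ come from the paths of $t$ consecutive edges, where $\ell-1\leq3t$. A pair, together with its position modulo $3$, determines the frame and hence the edge. So $w$ has a repeat of length $t+1$ and distance $p/3$, and $p\geq3(3t+1)\geq3\ell$.

Now suppose that $3\nmid p$. The value $p=1$ is excluded by (a), and $p=2$ would give the turns $\ze\ze$, which are absent from~(\ref{toeplitz}). So $p\geq4$, which settles $\ell=2$. Two successive turns in~(\ref{toeplitz}) have the form $\pl\mi$, $\mi h$, or $h\pl$, according to their position modulo $3$. Only $\mi\pl$ has two of these forms. Hence $\ell\leq4$, and the turn word of $x$ is $\pl$ or $\mi$ if $\ell=3$, and is $\mi\pl$ if $\ell=4$. In each case, one occurrence ends with one of the turns $h_i$. We may assume that this turn is $h_0$ and that $E_0=\wo{01}$.

Let $\ell=3$. We must exclude $p=4,5$. If $h_0=\pl$, then $w_2=\wo2$ and $x=\wo{310}$. The other occurrence begins the path of some edge $E_j=\wo{32}$, and $p=|3j-2|$. If $h_0=\mi$, then $w_2=\wo3$ and $x=\wo{312}$. The other occurrence ends the path of some edge $E_j=\wo{02}$, and $p=|3j-1|$. In both cases, $p\in\{4,5\}$ requires $j\in\{-1,2\}$. This is impossible, because $E_{-1}$ ends in \wo0 and $E_2$ begins with $w_2$.

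Let $\ell=4$. By the previous paragraph, we need only exclude $p=7,8$. Here $h_0=\pl$, so again $w_2=\wo2$, $E_j=\wo{32}$, and $p=|3j-2|$. In addition $h_{j-1}=\mi$, which means that $w_{j-1}=\wo0$. If $p=7$, then $j=3$ and $w_2=\wo0$, a contradiction. If $p=8$, then $j=-2$ and $w_{-3}\dots w_2=\wo{032012}$. This has turn word $\mi\mi\pl\pl$, contrary to (c).
\end{proof}

To \emph{lengthen} $T(w)$ at a site of $w$, take the middle edge $ab$ of the site, and replace its path $acdb$ by $ac\,\ins{ab}\,db$. Inserted letters are always underlined.

\begin{lemma}\label{lengthen}
Let $w$ be good, and choose some sites of $w$ whose middle edges are different words. The word $W$ obtained by lengthening $T(w)$ at these sites is good.
\end{lemma}

\begin{proof}
The middle edge of a site lies between the turns $\pl$ and $\mi$, so two neighbouring paths are never both lengthened. Each lengthening replaces $\pl(\pl\mi)\mi$ in~(\ref{toeplitz}) by $\pl(\ze\pl\mi\ze)\mi$. Thus (a) and (c) hold, and every turn $\ze$ of $W$ appears in one of the contexts
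\begin{equation}\label{contexts}
\pl\mi\ze\pl\mi\qquad\mbox{or}\qquad\pl\ze\pl\mi\ze\mi.
\end{equation}

By Lemma~\ref{triple}, it remains to consider a repeat of a word $x$, of length $\ell\geq2$ and distance $p$, with a new occurrence. We may assume that the site concerned is $w_{-1}w_0w_1w_2=\wo{2013}$. Then positions $-3$ to $8$ of $W$ read
\begin{equation}\label{local}
\wo{213\ 02\ins{01}31\ 203}.
\end{equation}
The factors \wo{3020} and \wo{1312} have turn words $\pl\ze$ and $\ze\mi$. By~(\ref{contexts}), they can occur only at the left and right ends, respectively, of a lengthened path, and each of them determines the edge of that path. So each occurs once per period, and neither is a factor of $x$. Hence the new occurrence lies within \wo{020131}.

If $\ell=2$, then~(\ref{local}) shows that $p\geq4$. If $\ell=3$, then $x$ is \wo{020}, \wo{201}, \wo{013}, or \wo{131}, and we need $p\geq7$. The triples in~(\ref{local}) are distinct. Since $x$ does not end in \wo2 or \wo{21}, or begin with \wo{03} or \wo3, it does not start at position $-5$, $-4$, $7$, or $8$. This leaves only \wo{020} at position $-6$ and \wo{131} at position $9$. But the turns at these positions are the next-to-last turn of a path and the second turn of a path, and neither can be $\ze$.

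Let $\ell\geq4$. By~(\ref{contexts}), the turns $\ze\pl$ are always followed by $\mi$, and the turns $\mi\ze$ are always preceded by $\pl$. So we may extend the repeat, if necessary, and assume that $x$ contains the frame \wo{2013} at position $1$. Frames occur in $W$ only as unlengthened paths and as centres of lengthened paths. No other chosen site has middle edge \wo{01}, so the second occurrence of \wo{2013} is the unlengthened path of an edge $E_j=\wo{23}$.

Since $w_{-1}w_0w_1w_2=\wo{2013}$, we have $|j|\geq3$. If $j=3$, then the turns of the site are followed by those of \wo{1323}, namely $\pl\ze$. If $j=-3$, then they are preceded by those of \wo{2320}, namely $\ze\mi$. Both are forbidden, so $|j|\geq4$ and $p\geq3|j|+1\geq13$. This suffices for $\ell\leq5$. Finally, $\ell=6$ would give $w$ the turn $\ze$ at both ends of $E_j$, and hence a pair repeated at distance $2$.
\end{proof}

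\begin{table}[t]
\centering
\begin{tabular}{r l l l}
\toprule
$n$ & word & turn word & sites\\
\midrule
2 & \wo{01} & $\ze\ze$ & \\
3 & \wo{013} & $\mi\mi\mi$ & \\
4 & \wo{0123} & $\pl\mi\pl\mi$ & \wo{0123}, \wo{2301}\\
5 & \wo{01203} & $\pl\pl\mi\ze\mi$ & \wo{1203}\\
7 & \wo{0123021} & $\pl\mi\pl\pl\mi\mi\ze$ & \wo{0123}, \wo{3021}\\
8 & \wo{01231023} & $\pl\mi\mi\pl\mi\pl\pl\mi$ & \wo{0123}, \wo{3102}\\
10 & \wo{0123020321} & $\pl\mi\pl\pl\ze\mi\mi\pl\mi\ze$ & \wo{0123}, \wo{3210}\\
11 & \wo{01203231023} & $\pl\pl\mi\mi\ze\mi\pl\mi\pl\pl\mi$ & \wo{1203}, \wo{2301}\\
13 & \wo{0231030201321} & $\pl\mi\pl\pl\ze\pl\ze\pl\mi\pl\pl\mi\mi$ & \wo{0231}, \wo{2013}\\
19 & \wo{0313201302120310213} & $\pl\ze\pl\mi\pl\mi\mi\pl\mi\ze\pl\mi\pl\pl\mi\mi\pl\mi\ze$ & \wo{1320}, \wo{2013}\\
\bottomrule
\end{tabular}
\caption{The good circular words that start the induction.}\label{base4}
\end{table}

\begin{theorem}\label{good}
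There is a good word of every length $n\geq2$. For $n\geq4$ it can be chosen to have a site, and if also $n\neq5$, to have two sites with different middle edges. In particular, there are $\tfrac32^+$-free circular words on four letters of every length.
\end{theorem}

\begin{proof}
The words in Table~\ref{base4} are good. None of them has a pair repeated at distance less than $4$. The only repeated triples are \wo{031}, \wo{021}, and \wo{130} in the last word; they recur at distance at least $7$ and do not extend to longer repeats.

Every other $n\geq2$ can be written as $n=3N+2s$, where either $s=0$ and $N\geq2$, or $s=1$ and $N\geq4$, or $s=2$ and $4\leq N\neq5$. By induction, there is a good word $w$ of length $N$ having $s$ sites with different middle edges. Lengthening $T(w)$ at these sites gives a good word $W$ of length $n$.

It remains to find two sites in $W$. The centre $cabd$ of a lengthened path is a site, with middle edge $ab$. This settles $s=2$. An unlengthened path $acdb$ with unlengthened neighbours is also a site, with middle edge $cd$. If $s=0$, we take the paths of two consecutive edges, which have different frames. If $s=1$, we may assume that the chosen site is $w_{-1}w_0w_1w_2=\wo{2013}$, and we take the centre of the path of $E_0$ together with the path of $E_2$. The middle edge of the latter is not \wo{01}, because $E_2\neq\wo{23}$.
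\end{proof}

\section{$\CRTS(5)=\tfrac43$}\label{five}

We now use a fifth letter \wo4 as a separator. A substitution turns a good word of length $N$ into a $\tfrac43^+$-free word of length $7N$. We then reach the other lengths by inserting up to six letters into a single block.

For a good word $w$, let $H(w)$ be obtained by writing, for each edge $ab$ with frame $abcd$, the \emph{block} $abcdac$ followed by \wo4. Each block has turn word $\pl\mi\pl\pl$, and is determined by its first two letters and also by its last two. The block of \wo{01} is \wo{012302}, and the block after it is one of
\begin{equation}\label{next}
\wo{103213},\qquad\wo{120310},\qquad\wo{132012}.
\end{equation}

\begin{lemma}\label{seven}
If $w$ is good, then every repeat in $H(w)$ satisfies $p\geq3\ell$.
\end{lemma}

\begin{proof}
Any three consecutive letters of $H(w)$ are distinct, so we may assume that the repeated word $x$ has length $\ell\geq2$.

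Suppose that $7\mid p$. There is nothing to prove if $\ell=2$, so let $\ell\geq3$. Assign to each edge $ab$ the seven successive triples
\[
\wo4ab,\quad abc,\quad bcd,\quad cda,\quad dac,\quad ac\wo4,\quad c\wo4b.
\]
Each of them contains two entries of the frame, so together with its position modulo $7$ it determines the edge. The $\ell-2$ triples in one occurrence of $x$ belong to $t$ consecutive edges, where $\ell-2\leq7t$. Then $w$ has a repeat of length $t+1$ and distance $p/7$, so $p\geq7(3t+1)>3\ell$.

Suppose that $7\nmid p$. Then $x$ does not contain \wo4, so it occurs at two different offsets within blocks. The factors of length $2$ of $\pl\mi\pl\pl$ are distinct, so $\ell\leq3$. No pair occurs twice in one block. If a whole block lies between the two occurrences, then $p\geq\ell+8\geq3\ell$. For neighbouring blocks, we compare \wo{012302} with the words in~(\ref{next}). The only maximal common factors of length at least $2$ are \wo{12}, at distance $6$, and \wo{012}, at distance $10$.
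\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{c l l l}
\toprule
$r$ & $G_r$ & turn words of the & new pairs that recur in $K$\\
 & & parts without \wo4 & (least distance)\\
\midrule
1 & \wo{0123\ins{1}02} & $\pl\mi\mi\pl\mi$ & none\\
2 & \wo{012\ins{0}3\ins{4}02} & $\pl\pl\mi$ & \wo{20} (9), \wo{40} (6)\\
3 & \wo{0123\ins{421}02} & $\pl\mi$, \ $\mi\mi$ & \wo{42} (12), \wo{21} (8)\\
4 & \wo{012\ins{0}3\ins{421}02} & $\pl\pl\mi$, \ $\mi\mi$ & \wo{20} (9), \wo{42} (13), \wo{21} (9)\\
5 & \wo{012\ins{0}3\ins{4231}02} & $\pl\pl\mi$, \ $\mi\pl\mi$ & \wo{20} (9), \wo{42} (13)\\
6 & \wo{012\ins{0}3\ins{42314}02} & $\pl\pl\mi$, \ $\mi$ & \wo{20} (9), \wo{42} (13), \wo{14} (10), \wo{40} (10)\\
\bottomrule
\end{tabular}
\caption{Inserting $r$ letters into the block \wo{012302}. The word $K$ is defined in~(\ref{K}).}\label{inserts}
\end{table}

\begin{lemma}\label{residue}
Let $w$ be a good word of length at least $3$ in which $w_{-1}w_0w_1w_2$ is \wo{2013} or \wo{3013}, and let $1\leq r\leq6$. Let $W$ be obtained from $H(w)$ by replacing the block of $E_0$ with the word $G_r$ of Table~\ref{inserts}. Then every repeat in $W$ satisfies $p\geq3\ell$.
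\end{lemma}

\begin{proof}
Around $G_r$, the word $W$ reads
\begin{equation}\label{K}
K=\wo4\,P\,\wo4\,G_r\,\wo4\,\wo{132012}\,\wo4,\qquad\mbox{where } P=\wo{201321}\mbox{ or }\wo{302132}.
\end{equation}
Any three consecutive letters of $K$ are distinct. The last column of Table~\ref{inserts} shows that new pairs recur in $K$ only at distance at least $6$. Extending the listed pairs by one letter, we see that the only new triple to recur in $K$ is \wo{140}, for $r=6$. It recurs at distance $10$ and does not extend further. Thus
\begin{equation}\label{inside}
\mbox{a repeat within $K$ with a new occurrence has $\ell\leq3$ and $p\geq3\ell$.}
\end{equation}

By Lemma~\ref{seven}, we need only consider repeats in $W$ with a new occurrence. We claim that all of them have $\ell\leq5$ and $p\geq3\ell$. A longer such repeat contains one of length $6$, so we may assume that the repeated word $x$ has length $\ell\leq6$. The new occurrence then lies in $K$. If the other occurrence is also new, we translate it by a multiple of $|W|$ into the same copy of $K$. This does not increase the distance, since the two are then at most $11\leq|W|/2$ apart, and~(\ref{inside}) applies. So we may assume that the other occurrence is not new and does not lie in $K$. In particular, $x$ is a factor of $H(w)$.

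If the new occurrence reached the \wo4 just before $G_r$, then $x$ would contain \wo{40120}, \wo{401231}, or \wo{401234}. If it reached the \wo4 just after $G_r$, then $x$ would contain \wo{1024} or \wo{4024}. None of these occurs in $H(w)$, so the new occurrence lies within $G_r$.

\medskip\noindent
\textbf{Case 1:} $x$ does not contain \wo4.

\noindent
No turn word in Table~\ref{inserts} shares a factor of length $3$ with $\pl\mi\pl\pl$, so $\ell\leq4$. The other occurrence lies beyond one of the outer \wo4's of $K$. Hence $p\geq\ell+8\geq3\ell$.

\medskip\noindent
\textbf{Case 2:} $x$ contains an inserted \wo4.

\noindent
In $H(w)$, the triples immediately before and after each \wo4 have turn $\pl$. In $G_r$, every triple immediately before or after a \wo4 has turn $\mi$. So $x$ extends at most two letters on either side of this \wo4. Therefore $\ell\leq5$, and $x$ lies within one of
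\[
\wo{03402},\quad\wo{23421},\quad\wo{03421},\quad\wo{03423},\quad\wo{31402}.
\]
In the other occurrence, the corresponding \wo4 is the first or last letter of $K$, or lies at least seven places further out. In the latter case $p\geq17$, which is enough.

If it is the first letter of $K$, then $p\geq12$. This letter is followed by \wo{20} or \wo{30}, and none of the five words above ends in this way, so $\ell\leq4$. If it is the last letter of $K$, then $p\geq10$. This letter is preceded by \wo2, and none of the five words contains \wo{24}, so $\ell\leq3$. In both cases $p\geq3\ell$.
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{r l @{\qquad} r l @{\qquad} r l}
\toprule
3 & \wo{012} & 9 & \wo{01234\,0213} & 15 & \wo{01234\,0213\,043142}\\
4 & \wo{0123} & 10 & \wo{01234\,02413} & 16 & \wo{01234\,02413\,043142}\\
5 & \wo{01234} & 11 & \wo{01234\,021432} & 17 & \wo{01234\,02413\,0432142}\\
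6 & \wo{012\,034} & 12 & \wo{01234\,0213\,042} & 18 & \wo{01234\,0213\,041\,031432}\\
7 & \wo{0123\,024} & 13 & \wo{01234\,02413\,042} & 19 & \wo{01234\,0213\,04321\,03142}\\
8 & \wo{01234\,032} & 14 & \wo{01234\,02413\,0432} & 20 & \wo{01234\,02413\,04321\,03142}\\
\bottomrule
\end{tabular}
\caption{Short $\tfrac43^+$-free circular words on five letters.}\label{base5}
\end{table}

\begin{theorem}\label{fiveletters}
There are $\tfrac43^+$-free circular words on five letters of every length.
\end{theorem}

\begin{proof}
Lengths $1$ and $2$ are trivial, and lengths $3$ to $20$ are given in Table~\ref{base5}. In each of these words, any three cyclically consecutive letters are distinct. The only repeat of length greater than $1$ is the pair \wo{21} in the word of length $19$, and its least distance is $6$.

For $n\geq21$, write $n=7N+r$ with $N\geq3$ and $0\leq r\leq6$. If $N=3$, let $w=\wo{013}$, which contains \wo{3013} when read cyclically. If $N\geq4$, Theorem~\ref{good} gives a good word $w$ of length $N$ with a site, and we rename letters so that this site is \wo{2013}. Now apply Lemma~\ref{seven} if $r=0$, and Lemma~\ref{residue} otherwise.
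\end{proof}

Theorems~\ref{good} and~\ref{fiveletters}, together with the lower bounds in the introduction, prove Theorem~\ref{main}.

\section{Conclusion}

Both of the last cases of Gorbunova's conjecture follow from the existence, for every length, of circular words on four letters whose repeats satisfy $p\geq3\ell-2$. The paper~\cite{CMR} also gives a proof that ternary $\tfrac74^+$-free circular words exist in all sufficiently large lengths. That result is separate from Gorbunova's conjecture, and we have not reproved it. It would be interesting to know whether it can be obtained by hand from good words, through a substitution like $H$.

\begin{thebibliography}{99}

\bibitem{AC}
A.~Aberkane and J.~D. Currie, There exist binary circular $5/2^+$ power free words of every length, \emph{Electron. J. Combin.} \textbf{11} (2004), \#R10.

\bibitem{Carpi}
A.~Carpi, On Dejean's conjecture over large alphabets, \emph{Theoret. Comput. Sci.} \textbf{385} (2007), 137--151.

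\bibitem{Currie}
J.~D. Currie, There are ternary circular square-free words of length $n$ for $n\geq18$, \emph{Electron. J. Combin.} \textbf{9} (2002), \#N10.

\bibitem{CMR}
J.~D. Currie, L.~Mol, and N.~Rampersad, Circular repetition thresholds on some small alphabets: Last cases of Gorbunova's conjecture, \emph{Electron. J. Combin.} \textbf{26}(2) (2019), \#P2.31; arXiv:1803.08145.

\bibitem{CR}
J.~D. Currie and N.~Rampersad, A proof of Dejean's conjecture, \emph{Math. Comp.} \textbf{80} (2011), 1063--1070.

\bibitem{Dejean}
F.~Dejean, Sur un th\'eor\`eme de Thue, \emph{J. Combin. Theory Ser. A} \textbf{13} (1972), 90--99.

\bibitem{Gorbunova}
I.~A. Gorbunova, Repetition threshold for circular words, \emph{Electron. J. Combin.} \textbf{19}(4) (2012), \#P11.

\bibitem{MR}
L.~Mol and N.~Rampersad, The weak circular repetition threshold over large alphabets, \emph{RAIRO Theor. Inform. Appl.} \textbf{54} (2020), Article 6.

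\bibitem{Pansiot}
J.-J. Pansiot, \`A propos d'une conjecture de F.~Dejean sur les r\'ep\'etitions dans les mots, \emph{Discrete Appl. Math.} \textbf{7} (1984), 297--311.

\bibitem{Rao}
M.~Rao, Last cases of Dejean's conjecture, \emph{Theoret. Comput. Sci.} \textbf{412} (2011), 3010--3018.

\bibitem{Shur}
A.~M. Shur, On ternary square-free circular words, \emph{Electron. J. Combin.} \textbf{17} (2010), \#R140.

\bibitem{Tunev}
I.~N. Tunev, On circular threshold words and other stronger versions of Dejean's conjecture (in Russian), arXiv:2512.24581.

\end{thebibliography}

\end{document}
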